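# A one-page proof that the information bottleneck cardinality bound is tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benger, Asoodeh and Chen proved that, for a uniform source on $n\ge3$ letters and a nontrivial Hamming channel, every optimal information bottleneck representation of small positive rate has at least $n+1$ symbols. Their proof rests on two theorems of Witsenhausen about an entropy-constrained extremal problem. We give a self-contained proof, with the same sharp threshold, that never solves that problem. It uses one Taylor expansion, one second derivative and a count.

## 1. The theorem and its background

Let $X$ be uniform on $\{1,\dots,n\}$. Let $Y$ be its output through the Hamming channel with crossover probability $\alpha$:
$$
P(Y=y\mid X=x)=\begin{cases}1-(n-1)\alpha,&y=x,\\ \alpha,&y\ne x.\end{cases}
$$
A *representation* is a random variable $T$ on a finite alphabet such that $Y-X-T$ is a Markov chain. The information bottleneck function [10] is
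$$
\operatorname{IB}(R)=\max\{I(Y;T): I(X;T)\le R\},\qquad 0\le R\le\log n,
$$
where the maximum is over all representations. A maximizer is called *optimal at rate $R$*. Witsenhausen and Wyner [2] showed that $n+1$ symbols always suffice. The following theorem shows that their bound is tight.

**Theorem 1.** *Let $n\ge3$, $0<\alpha\le\frac1{n-1}$ and $\alpha\ne\frac1n$. There is $R_c>0$ such that, for every $R\in(0,R_c)$, every representation that is optimal at rate $R$ has at least $n+1$ symbols.*

For $\alpha<\frac1{n-1}$ this is the main theorem of Benger, Asoodeh and Chen [1, Theorem 3]. The proof below includes the endpoint at no extra cost.

### The previous proof

The proof in [1] studies
$$
\varphi(R)=\max\{\log n-H(Y):\ \log n-H(X)\le R\},
$$
where the input law now varies. It identifies $\operatorname{IB}$ with the concave envelope of $\varphi$ and analyzes the equality cases. It quotes two results of Witsenhausen [3, Lemma 7 and Theorem 6]:

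* **(A)** For every $R$, every maximizing input law has its $n-1$ smallest entries equal.
* **(B)** For $n\ge3$, the function $\varphi$ is strictly convex near $0$.

According to [1], these were originally stated for $\alpha\le1/n$, and the extension to larger $\alpha$ is left there to the reader. Gu and Polyanskiy [4, Proposition 17] prove (A) in the whole range. They first treat the boundary of the simplex, then reduce to laws taking two values, and finally determine the multiplicities of those values. They also show that $\varphi$ fails to be concave.

I know of no simpler proof of Theorem 1 than this combination. In recent work, Tang and Chen [5] cite [1] for $n\ge3$ and show that two symbols always suffice when $n=2$. Volkov [6] takes (A) from [4].

### What is new

The contribution is a proof that needs neither (A), nor (B), nor the envelope identity. It looks only at the laws that maximize the *ratio* of output divergence to input divergence. These laws minimize a sum $\sum_i f(p_i)$ over the whole simplex, with no entropy constraint, and $f$ has at most one inflection point. Their shape then follows in a few lines. Boundary points need no separate treatment, and the cases $\alpha<1/n$ and $\alpha>1/n$ are handled together.

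The individual tools are classical:

* The use of posteriors and of channel symmetry goes back to [2].
* The maximal ratio is the strong data processing constant of Ahlswede and Gács [7]; see also [8].
* The convexity argument in Step 2 is the folklore "$n-1$ equal values" trick for symmetric inequalities; see [9] for related results.
* The erasure construction and the final count are essentially those of [1].

Section 2 is the complete proof of Theorem 1 and uses no cited result. Section 3 checks that the threshold is the sharp one of [1]. Section 4 is a supplement, in which the same method recovers the description of the optimizers at all rates.

## 2. Proof of Theorem 1

Logarithms are natural. Let $u$ be the uniform law, and let $D(p)=\sum_i p_i\log(np_i)$ be the divergence of a law $p$ from $u$. Put $\lambda=1-n\alpha$, so that $0<|\lambda|<1$. The channel sends $p$ to the law $Wp$ given by
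$$
(Wp)_i=\alpha+\lambda p_i,\qquad\text{that is,}\qquad W(u+v)=u+\lambda v .
$$
Given a representation $T$, discard the symbols of probability zero. Write $w_t=P(T=t)$, and let the *posterior* $p^t$ be the law of $X$ given $T=t$. Since $X$ and $Y$ are both uniform,
$$
\sum_t w_tp^t=u,\qquad I(X;T)=\sum_t w_tD(p^t),\qquad I(Y;T)=\sum_t w_tD(Wp^t). \tag{1}
$$

### Step 1. The ratio $D(Wp)/D(p)$ attains its maximum away from $u$.

For small $v$ with $\sum_i v_i=0$, Taylor's formula gives
$$
D(u+v)=\frac n2\sum_i v_i^2-\frac{n^2}{6}\sum_i v_i^3+O(\|v\|^4).
$$
Hence
$$
D(u+\lambda v)-\lambda^2D(u+v)=\frac{n^2}{6}\,\lambda^2(1-\lambda)\sum_i v_i^3+O(\|v\|^4). \tag{2}
$$
So the ratio extends continuously to the whole simplex, with value $\lambda^2$ at $u$. Since $n\ge3$, we may take $v=\varepsilon(2,-1,-1,0,\dots,0)$, which makes (2) positive for small $\varepsilon>0$. The maximum $\eta$ of the ratio therefore exceeds $\lambda^2$.

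The set $M$ of maximizers is thus nonempty, compact, and does not contain $u$. Define
$$
R_c=\min_{p\in M}D(p)>0 .
$$
By construction,
$$
D(Wp)\le\eta D(p),\quad\text{with equality exactly when }p\in M\cup\{u\}. \tag{3}
$$

### Step 2. Each $p\in M$ has one entry above $1/n$ and all other entries below $1/n$.

By (3), $p$ minimizes $\eta D(p)-D(Wp)$ over the simplex. Up to an additive constant, this function is $\sum_i f(p_i)$, where
$$
f(x)=\eta\,x\log x-(\alpha+\lambda x)\log(\alpha+\lambda x),\qquad
f''(x)=\frac{\eta\alpha+\lambda(\eta-\lambda)x}{x(\alpha+\lambda x)} .
$$
The denominator is positive on $(0,1)$. The numerator is affine in $x$ and positive at $0$. So, for some $c\in(0,1]$, the function $f$ is strictly convex on $[0,c]$ and strictly concave on $[c,1]$.

Order the entries so that $p_1\ge\dots\ge p_n$. If $p_2>c$, then $p_1,p_2\in(c,1)$, and moving a little mass from $p_2$ to $p_1$ lowers the sum by strict concavity. Hence $p_2,\dots,p_n\in[0,c]$. These entries are equal, since otherwise replacing them by their average lowers the sum by strict convexity. As $p\ne u$,
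$$
p_1>\tfrac1n>p_2=\dots=p_n .
$$

### Step 3. Counting the posteriors.

Let $0<R<R_c$, and choose $p^*\in M$ with $D(p^*)=R_c$. Let $N\sim p^*$ be independent of $(X,Y)$. Using an independent coin, let $T^*$ equal $X-N \bmod n$ with probability $R/R_c$, and an erasure symbol otherwise. The posteriors of $T^*$ are the cyclic shifts of $p^*$, with total weight $R/R_c$, and $u$. By (1), $I(X;T^*)=R$ and $I(Y;T^*)=\eta R$.

Now let $T$ be optimal at rate $R$. Comparison with $T^*$, together with (1) and (3), gives
$$
\eta R\ \le\ \sum_t w_tD(Wp^t)\ \le\ \eta\sum_t w_tD(p^t)\ \le\ \eta R .
$$
So every posterior lies in $M\cup\{u\}$, and $\sum_t w_tD(p^t)=R$. Since $R<R_c$, some posterior equals $u$. Since $R>0$, some posterior lies in $M$, and by Step 2 none of its entries equals $1/n$.

For each $i$, the numbers $p^t_i$ therefore have weighted mean $1/n$ without all being equal to $1/n$. So $p^t_i>1/n$ for some $t$. By Step 2, different indices $i$ require different symbols $t$. This gives $n$ symbols, and the symbol with posterior $u$ is one more. ∎

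## 3. The threshold is sharp

At $R=R_c$ the representation $T^*$ never erases, so it has $n$ symbols. It is optimal by (1) and (3). Hence $R_c$ cannot be increased in Theorem 1.

The threshold in [1] is defined as the least $R>0$ at which $\varphi(R)=\max\{D(Wp):D(p)\le R\}$ meets its concave envelope. This is our $R_c$. Indeed, (3) gives $\varphi(R)\le\eta R$, with equality exactly when $R=0$ or $R=D(p)$ for some $p\in M$. So the envelope equals $\eta R$ on $[0,R_c]$, and its first positive contact with $\varphi$ is at $R_c$.

The excluded parameters are true exceptions. If $\alpha=1/n$, a constant $T$ is optimal. If $\alpha=0$, then $X-N \bmod n$ is optimal whenever the law of $N$ has divergence $R$. For $n=2$, see [5].

## 4. Supplement: the optimizers at every rate

This section is not needed for Theorem 1. It recovers the description of $\operatorname{IB}$ and its optimizers from [1, Section IV]. The proof there differentiates $\varphi$ twice and an auxiliary function three more times. Here we count the roots of a quadratic instead. Tang and Chen [5] use the sign of a second derivative in a similar way for binary sources.

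Keep the hypotheses of Theorem 1. Let $e_i$ be the point mass at $i$, and put
$$
q^i_a=(1-a)u+ae_i,\qquad d(a)=D(q^i_a)\qquad\Big(-\tfrac1{n-1}\le a\le1\Big).
$$
Then $Wq^i_a=q^i_{\lambda a}$. In the interior of this range of $a$,
$$
d'(a)=\frac{n-1}{n}\log\frac{1+(n-1)a}{1-a},\qquad d''(a)=\frac{n-1}{Q(a)},
$$
where $Q(a)=(1-a)(1+(n-1)a)$. In particular, $d$ increases strictly from $0$ to $\log n$ on $[0,1]$.

Write $F_s(p)=sD(p)-D(Wp)$.

**Lemma 2.** *For each $s>0$ there is $a\in(0,1]$ such that every minimizer of $F_s$ lies in $\{u,q^1_a,\dots,q^n_a\}$.*

*Proof.* The convexity argument of Step 2 applies with any $s>0$ in place of $\eta$. So every minimizer has the form $q^i_a$, where $a$ minimizes
$$
g(a)=s\,d(a)-d(\lambda a)
$$
on $[0,1]$. It remains to show that $g$ has at most one positive minimizer.

On $(0,1)$, the sign of $g''$ is that of the polynomial
$$
P(a)=sQ(\lambda a)-\lambda^2Q(a),
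$$
which has degree at most two. Its constant coefficient $s-\lambda^2$ and its quadratic coefficient $(n-1)\lambda^2(1-s)$ cannot both vanish. So $P$ has at most two roots. Also $P(1)=sQ(\lambda)\ge0$.

Suppose that $0<a<b\le1$ both minimize $g$. Then $g'$ vanishes at $0$, at $a$, and at some $\xi\in(a,b)$. By Rolle's theorem, $P$ has two roots in $(0,\xi)$. It therefore has none in $[\xi,1]$, and since $P(1)\ge0$ it is positive there. Thus $g'>0$ on $(\xi,1)$, which gives $g(b)>g(\xi)$, a contradiction. ∎

The next proof uses two standard facts from [2]: the maximum defining $\operatorname{IB}(R)$ is attained, and $\operatorname{IB}$ is concave and nondecreasing.

**Theorem 3** ([1], for $\alpha<\frac1{n-1}$). *Let $0<R\le\log n$. Define $a,\theta\in(0,1]$ by*
$$
d(a)=\max(R,R_c),\qquad \theta=R/d(a).
$$
*After symbols with equal posteriors are merged, every representation that is optimal at rate $R$ has the posteriors $q^1_a,\dots,q^n_a$, with weight $\theta/n$ each, and $u$, with weight $1-\theta$. Consequently,*
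$$
\operatorname{IB}(R)=\theta\,d(\lambda a),
$$
*and the least optimal alphabet size is $n+1$ for $R<R_c$ and $n$ for $R\ge R_c$.*

*Proof.* Let $T$ be optimal, with equal posteriors merged. By (1), merging changes neither mutual information. Let $s\ge0$ be the slope of a supporting line to $\operatorname{IB}$ at $R$, taking $s=0$ if $R=\log n$.

For any law $p$, the representation $X-N \bmod n$ with $N\sim p$ shows that $D(Wp)\le\operatorname{IB}(D(p))$. Therefore
$$
F_s(p)\ \ge\ sR-\operatorname{IB}(R)\ \ge\ sI(X;T)-I(Y;T)\ =\ \sum_t w_tF_s(p^t).
$$
Taking $p$ to be a minimizer shows that every posterior minimizes $F_s$, and that $sI(X;T)=sR$.

If $s>0$, then $I(X;T)=R$, and Lemma 2 puts all posteriors in $\{u,q^1_a,\dots,q^n_a\}$ for some $a>0$. If $s=0$, the posteriors maximize the strictly convex function $D(Wp)$, so they are point masses. Then $I(X;T)=\log n$, which forces $R=\log n$, and the same conclusions hold with $a=1$.

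By (1), the laws $q^i_a$ have a common weight $\theta/n$, and $\theta d(a)=R$. It remains to identify $a$.

* If $\theta=1$, then $d(a)=R$. Since $T$ has $n$ symbols, Theorem 1 gives $R\ge R_c$.
* If $\theta<1$, then both $u$ and $q^1_a$ minimize $F_s$. So $F_s\ge0$ with equality at $q^1_a\neq u$, which means that $s=\eta$. By (3) and Lemma 2, $M=\{q^1_a,\dots,q^n_a\}$. Hence $d(a)=R_c>R$. ∎

Finally, suppose that $\alpha<\frac1{n-1}$, and take $s=\eta$ in the definition of $g$. Since $d'(\lambda)$ is finite, $g'(a)\to+\infty$ as $a\to1$. So $M$ contains no point mass, and $R_c<\log n$, as in [1].
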